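\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\HH}{\ddot{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cosb}{\operatorname{cosb}}
\newcommand{\ii}{\mathrm{i}}

\title{Dilated Hankel determinants by triangular changes of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han recently found product formulas for the dilated Hankel determinant
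$\det(a_{2i+j})$ of many classical sequences, and deduced a conjecture of
Chapoton and Han. His proofs combine six methods, and the harder ones use
orthogonal polynomials, connection coefficients and condensation. We give
short, elementary proofs of these formulas. Each column of the matrix consists
of Taylor coefficients of a derivative of the generating function. After two
triangular changes of basis on these derivatives, the Euler and Bessel families
become Vandermonde determinants, and the secant and reciprocal-sine families
become Cauchy determinants. Applied to the rows, the same step evaluates the
Gaussian, Springer and elliptic families. The Chapoton--Han conjecture follows
from the secant family by a single substitution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a formal power series $f(x)=\sum_{k\ge0}a_kx^k/k!$ over a field of
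characteristic zero. The Hankel determinants $\det(a_{i+j})$ of its
coefficients are usually computed from a continued fraction or from a family of
orthogonal polynomials \cite{Kr,Wall}. Han \cite{Han} studied the minor obtained
by keeping only every second row.

\begin{Definition}
The \emph{dilated Hankel determinant} of $f$ is
\[
\HH_n(f)=\det\bigl(a_{2i+j}\bigr)_{0\le i,j\le n-1},\qquad \HH_0(f)=1 .
\]
\end{Definition}

The main result of \cite{Han} is a list of families for which $\HH_n$ is an
explicit product, together with an application to a conjecture from \cite{CH}.
We know of no other proofs of these results than the ones given there.

\medskip
\noindent\emph{Results.}
We prove every product formula announced in the introduction of \cite{Han}, for
all the parameter values allowed there. No result of \cite{Han} is used. The
families fall into three groups.
\begin{itemize}
\item The \emph{Euler number family}, the \emph{secant-number family}
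$(1+x)/\cos^{s+1}x$, the \emph{reciprocal-sine function} $(1+x)\,x/\sin x$ and
the \emph{Bessel $(s,t)$ family} (Theorems~\ref{thm:euler}, \ref{thm:sec},
\ref{thm:sin} and~\ref{thm:bessel}). These have the longest proofs in
\cite{Han}. Here each reduces directly to the determinant of Vandermonde or of
Cauchy. For the reciprocal sine, what remains is the dilated Hilbert determinant
$\det\bigl(1/(2i+j+1)\bigr)$.
\item The \emph{Gaussian}, \emph{Springer} and \emph{elliptic} families, and a
\emph{rank-one perturbation} of the Euler numbers (Theorems~\ref{thm:springer},
\ref{thm:ell} and~\ref{thm:rank}). Each follows in a few lines from a
first-order differential equation.
\item The \emph{Beta}, \emph{multiplicative Bessel} and \emph{algebraic}
families (Theorems~\ref{thm:beta}--\ref{thm:alg}). Han's proofs of these are
already elementary, so the gain is small. They are included to complete the list.
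\end{itemize}

\medskip
\noindent\emph{Origin and application.}
The subject began with Conjecture~5.4 of \cite{CH}, which evaluates a
determinant attached to the Poupard and Kreweras polynomials. Han proved it by
transporting two families of orthogonal polynomials. We show that the matrix of
the conjecture is a triangular matrix times the dilated Hankel matrix of
$(1+x)/\cos x$ (Theorem~\ref{thm:CH}). The full proof of the conjecture consists
of Cauchy's determinant, Lemma~\ref{lem:basis}, and Sections~\ref{sec:sec}
and~\ref{sec:CH}.

\medskip
\noindent\emph{Methods.}
For the first group, Han orthogonalises with respect to the even moments and
evaluates a determinant of connection coefficients. He needs the dual
Jacobi--Trudi identity for the Euler family, and continuous dual Hahn
polynomials and a degree count for the secant family. He uses Wilson polynomials
for the reciprocal sine, and condensation for both this case and the Bessel
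family. We work with the derivatives of $f$ and do not orthogonalise. It is
enough to choose bases in which the matrix is one of the two classical
alternants.

The tools are old. Triangular recombination is used throughout \cite{Han}, where
$\HH_n$ is also read as a Wronskian in order to bound an order of vanishing
\cite[\S3.4]{Han}. Writing the derivatives of $\sec x$ as polynomials in
$\tan x$ is the method of derivative polynomials \cite{KB,Hof}, and for ordinary
Hankel determinants such expansions underlie the addition theorem of Stieltjes
and Rogers \cite{Wall}. Corollary~\ref{cor:rows} is in essence Mina's
determinant of powers of a series, with Wilf's proof \cite{Wilf}. Related
generating functions for Wilson moments are given by Gessel and Zeng \cite{GZ},
and Wilson weights differing in one parameter are studied in \cite{BCV}. Our
contribution is the choice of bases that lets these tools evaluate $\HH_n$.

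\medskip
\noindent\emph{Organisation.}
Section~\ref{sec:prelim} recalls the two classical determinants and
Section~\ref{sec:method} gives the method. The first group is treated in
Sections~\ref{sec:euler}--\ref{sec:bessel}, the second in
Sections~\ref{sec:springer} and~\ref{sec:rank}, and the third in
Section~\ref{sec:hyper}. These sections are independent of one another, apart
from notation. Section~\ref{sec:CH} proves the conjecture, and
Section~\ref{sec:concl} records what is not covered.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{Conventions.}
All functions are formal power series in $x$. Parameters are complex numbers or
indeterminates. Unless stated otherwise, matrices have indices $0\le i,j\le n-1$
with $n\ge1$, and $\prod_{k<n}$ runs over $0\le k\le n-1$. We write
$(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$, $\bar n=\lceil n/2\rceil$ and
$\underline n=\lfloor n/2\rfloor$. Double factorials satisfy $0!!=(-1)!!=1$ and
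$k!=k!!\,(k-1)!!$.

\subsection{The Vandermonde determinant}
Put $\Delta(c)=\prod_{i<j}(c_j-c_i)$. If $p_i$ is a monic polynomial of degree
$i$, then $\det(p_i(c_j))=\Delta(c)$. In particular
\begin{equation}\label{eq:vdm}
V(c_0,\dots,c_{n-1}):=\det\left(\binom{c_j}{i}\right)
=\frac{\Delta(c)}{\prod_{k<n}k!}.
\end{equation}
Suppose the nodes interlace two progressions, $c_{2l}=\alpha+l$ and
$c_{2m+1}=\alpha+\delta+m$. Then
\begin{equation}\label{eq:Omega}
V(c)=\Omega_n(\delta):=(-1)^{\binom{\bar n}2}
\prod_{l<\bar n}\ \prod_{m<\underline n}\frac{\delta+m-l}{l+m+1}.
\end{equation}
Indeed, moving the even-indexed nodes to the front takes $\binom{\bar n}2$
transpositions, so
\[
\Delta(c)=(-1)^{\binom{\bar n}2}\prod_{l<\bar n}l!\prod_{m<\underline n}m!
\prod_{l<\bar n}\prod_{m<\underline n}(\delta+m-l).
\]
Now divide by
$\prod_{k<n}k!=\prod_{m<\underline n}m!\prod_{l<\bar n}(\underline n+l)!$. In
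\cite{Han} the product $\Omega_n(\delta)$ is written $\Omega(2\delta)$, with its
denominators listed in the opposite order.

\subsection{The Cauchy determinant}
We use Cauchy's formula \cite[\S2.1]{Kr} with its factors grouped by their
largest index:
\begin{equation}\label{eq:cauchy}
\det\left(\frac1{x_i+y_j}\right)
=\prod_{k<n}\frac{\prod_{i<k}(x_k-x_i)(y_k-y_i)}
{\prod_{j\le k}(x_k+y_j)\ \prod_{i<k}(x_i+y_k)} .
\end{equation}

\section{One method for the dilated Hankel determinant}\label{sec:method}

There are two ways to read the entries $a_{2i+j}$ as Taylor coefficients.
\begin{itemize}
\item \emph{By columns} ($d=2$): let $F_j$ be the even part of $f^{(j)}$. Then
$F_j^{(2i)}(0)=a_{2i+j}$.
\item \emph{By rows} ($d=1$): let $F_j=f^{(2j)}$. Then $F_j^{(i)}(0)=a_{2j+i}$.
\end{itemize}
In both cases $\HH_n(f)=\det\bigl(F_j^{(di)}(0)\bigr)$.

\begin{Lemma}[change of basis]\label{lem:basis}
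In either reading, suppose that $g_j$ and $e_i$ are series such that
\begin{enumerate}
\item[\rm(a)] $F_j-\lambda_jg_j$ is a linear combination of $g_0,\dots,g_{j-1}$;
\item[\rm(b)] $g_j=\sum_{i\ge0}m_{ij}\,e_i$, where
$e_i=\gamma_i\,x^{di}/(di)!+O(x^{di+1})$.
\end{enumerate}
Then $\HH_n(f)=\det(m_{ij})\prod_{k<n}\gamma_k\lambda_k$.
\end{Lemma}

\begin{proof}
By (a), the matrix $\bigl(F_j^{(di)}(0)\bigr)$ is $\bigl(g_j^{(di)}(0)\bigr)$
times a triangular matrix with diagonal $(\lambda_k)$. By (b),
$g_j^{(di)}(0)=\sum_{k\le i}e_k^{(di)}(0)\,m_{kj}$. So
$\bigl(g_j^{(di)}(0)\bigr)$ is a triangular matrix with diagonal $(\gamma_k)$
times $(m_{ij})$.
\end{proof}

In the column reading $F_{j+2}=F_j''$. By induction on $j$, condition (a)
therefore holds whenever $F_0=\lambda_0g_0$, $F_1=\lambda_1g_1$ and the $g_j$
form a \emph{ladder}:
\begin{equation}\label{eq:ladder}
g_j''=\mu_j\,g_{j+2}+\kappa_j\,g_j,\qquad\text{and then}\qquad
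\lambda_{j+2}=\mu_j\lambda_j .
\end{equation}
In the row reading one can often take $(m_{ij})$ to be the identity matrix.

\begin{Corollary}\label{cor:rows}
Suppose that $f^{(2j)}=f\cdot P_j(u)$ for all $j$, where $u$ is a series and
$P_j(u)=\lambda_ju^j+\cdots$ is a polynomial of degree at most $j$. Then
\[
\HH_n(f)=f(0)^n\,u'(0)^{\binom n2}\prod_{k<n}k!\,\lambda_k .
\]
\end{Corollary}

\begin{proof}
Take $g_j=e_j=f\cdot(u-u(0))^j$, so that $\gamma_j=j!\,f(0)\,u'(0)^j$.
\end{proof}

\section{The Euler number family}\label{sec:euler}

The member $(s,t)=(0,1)$ of this family is $\sec x+\tan x$.

\begin{Theorem}[{\cite[Proposition~7.1]{Han}}]\label{thm:euler}
For all $s,t$, the series $f=\sec^{s+1}x+\int_0^x\sec^{t+1}y\,dy$ satisfies
\[
\HH_n(f)=\Omega_n\Bigl(\frac{t-s}2\Bigr)\prod_{k<n}(2k)!
\prod_{l<\bar n}(s+1)_{2l}\prod_{m<\underline n}(t+1)_{2m}.
\]
\end{Theorem}

\begin{proof}
Read by columns. Put $c_{2l}=\frac{s+1}2+l$, $c_{2m+1}=\frac{t+1}2+m$ and
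$g_j=\sec^{2c_j}x$. Then $F_0=g_0$ and $F_1=g_1$. The identity
\[
(\sec^\sigma x)''=\sigma(\sigma+1)\sec^{\sigma+2}x-\sigma^2\sec^\sigma x
\]
is a ladder \eqref{eq:ladder}, and gives $\lambda_{2l}=(s+1)_{2l}$ and
$\lambda_{2m+1}=(t+1)_{2m}$. Take $e_i=\tan^{2i}x$, so that $\gamma_i=(2i)!$.
Since $g_j=(1+\tan^2x)^{c_j}$, we have $m_{ij}=\binom{c_j}{i}$. Apply
Lemma~\ref{lem:basis} and \eqref{eq:Omega}.
\end{proof}

\section{The secant-number family $(1+x)/\cos^{s+1}x$}\label{sec:sec}

\begin{Theorem}[{\cite[Proposition~11.1 and Theorem~12.1]{Han}}]\label{thm:sec}
For all $s$,
\[
\HH_n\Bigl(\frac{1+x}{\cos^{s+1}x}\Bigr)
=\prod_{k<n}2^k\,k!\,\bigl((k-1)!!\bigr)^2\,(s+1)_k .
\]
\end{Theorem}

Since $k!\,((k-1)!!)^2=(k!!)^2((k-1)!!)^4/k!$, the coefficient of
$\prod_{k<n}(s+1)_k$ equals
$2^{\binom n2}((n-1)!!)^2\prod_{k=1}^{n-2}(k!!)^6\big/\prod_{k<n}k!$, which is
the form given in \cite{Han}.

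\begin{proof}
Read by columns. Put $w=\sec^{s+1}x$ and $y=\tan x$. As $w$ is even and
$f^{(j)}=(1+x)w^{(j)}+jw^{(j-1)}$, we have
\[
F_j=w^{(j)}\quad(j\text{ even}),\qquad
F_j=xw^{(j)}+jw^{(j-1)}\quad(j\text{ odd}).
\]
From $(wy^k)'=(s+1+k)\,wy^{k+1}+k\,wy^{k-1}$ we see that $w^{(j)}$ equals
$(s+1)_j\,wy^j$ plus a combination of the $wy^k$ with $0\le k<j$ and
$k\equiv j\pmod 2$. Hence (a) holds with $\lambda_j=(s+1)_j$ and
\[
g_j=wy^j\quad(j\text{ even}),\qquad g_j=x\,wy^j\quad(j\text{ odd}).
\]
Take $e_i=wy^{2i}$, so that $\gamma_i=(2i)!$. For even $j$, column $j$ of
$(m_{ij})$ is the unit vector with its $1$ in row $j/2$. For odd $j$, the series
$x=\arctan y=y-y^3/3+\cdots$ gives
\[
m_{ij}=\frac{(-1)^{i-\lceil j/2\rceil}}{2i-j}\quad(2i>j),\qquad
m_{ij}=0\quad(2i<j).
\]
Note that $s$ has disappeared from the matrix.

By adding to each odd column multiples of the even columns on its left, we may
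use the first formula for $2i<j$ as well. The resulting matrix is the limit, as
$\varepsilon\to0$, of
\[
\left(\frac{(-1)^{i-\lceil j/2\rceil}\,\varepsilon_j}{2i-j+\varepsilon}\right),
\qquad
\varepsilon_j=\begin{cases}\varepsilon,&j\text{ even},\\1,&j\text{ odd}.\end{cases}
\]
By \eqref{eq:cauchy} with $x_i=2i+\varepsilon$ and $y_j=-j$, its determinant is
the product over $k<n$ of
\[
\frac{(-1)^{\lceil k/2\rceil}\,\varepsilon_k\,2^k\,k!^2}
{\prod_{j\le k}(2k-j+\varepsilon)\ \prod_{i<k}(2i-k+\varepsilon)} .
\]
For $k=0$ this factor is $1$. For $k\ge1$ the first product in the denominator
tends to $(2k)!/(k-1)!$. The second, divided by $\varepsilon_k$, tends to the
product of the nonzero numbers among $-k,-k+2,\dots,k-2$, which is
$(-1)^{\lceil k/2\rceil}k!!\,(k-2)!!$. Therefore
\[
\det(m_{ij})=\prod_{k<n}\frac{2^k\,k!\,((k-1)!!)^2}{(2k)!},
\]
and Lemma~\ref{lem:basis} gives the theorem.
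\end{proof}

\section{The reciprocal-sine case $(1+x)\,x/\sin x$}\label{sec:sin}

\begin{Theorem}[{\cite[Theorem~18.1]{Han}}]\label{thm:sin}
For $f=(1+x)\,x/\sin x$,
\begin{equation}\label{eq:sin}
\HH_n(f)=2^{\underline n}\prod_{k<n}
\frac{8^k\,k!^4\,(2k)!\,((k-1)!!)^3}{(3k+1)!\,(3k-1)!!}.
\end{equation}
Equivalently, $\HH_0=\HH_1=1$ and, for $n\ge0$,
\begin{equation}\label{eq:sinrec}
\frac{\HH_{n+2}}{\HH_n}=\frac23\cdot
\frac{144\cdot64^n\,n!^5\,(n+1)!^6\,(2n)!\,(2n+1)!}{(3n)!\,(3n+3)!\,(3n+4)!}.
\end{equation}
\end{Theorem}

\begin{proof}
Read by columns, and put
\[
u_i=\frac{(2i)!!}{(2i+1)!!}\sin^{2i+1}x,\qquad e_i=u_i',\qquad
g_j=\sum_{i\ge0}\frac{e_i}{2i+j+1}.
\]
Then (b) holds with $\gamma_i=4^i\,i!^2$ and $m_{ij}=1/(2i+j+1)$.

\emph{The first two columns.} The terms
\[
(u_i\cos x)'=\frac{(2i)!!}{(2i-1)!!}\sin^{2i}x
-\frac{(2i+2)!!}{(2i+1)!!}\sin^{2i+2}x
\]
telescope to $1$, which gives Euler's series $\sum_iu_i\cos x=x$. Since
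$e_i=(2i+1)u_i\cot x$, it follows that $g_0=x/\sin x=F_0$. Since
$(u_i\sin x)'=(2i+2)u_i\cos x$, it also follows that
$\sum_iu_i\sin x/(i+1)=x^2$. Hence
$F_1=(x^2/\sin x)'=\sum_ie_i/(i+1)=2g_1$.

\emph{The ladder.} We have $u_i''=(2i)^2u_{i-1}-(2i+1)^2u_i$, and the same
relation holds for the $e_i$. So the coefficient of $e_i$ in $g_j''$ is
\[
\frac{(2i+2)^2}{2i+j+3}-\frac{(2i+1)^2}{2i+j+1}
=\frac{(j+1)^2}{2i+j+3}-\frac{j^2}{2i+j+1}.
\]
(The two fractions with the same denominator differ by $2i+1-j$ in each case.)
Thus
\[
g_j''=(j+1)^2g_{j+2}-j^2g_j .
\]
By \eqref{eq:ladder}, $\lambda_j$ is $((j-1)!!)^2$ for even $j$ and
$2((j-1)!!)^2$ for odd $j$. Lemma~\ref{lem:basis} now gives
\[
\HH_n(f)=2^{\underline n}\,\det\left(\frac1{2i+j+1}\right)
\prod_{k<n}4^k\,k!^2\,((k-1)!!)^2 .
\]
The $k$th factor of \eqref{eq:cauchy}, for $x_i=2i$ and $y_j=j+1$, is
\[
2^k\,k!^2\cdot\frac{(2k)!}{(3k+1)!}\cdot\frac{(k-1)!!}{(3k-1)!!}.
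\]
This proves \eqref{eq:sin}. Finally, using $(n-1)!!\,n!!=n!$ and
$(3n-1)!!\,(3n+2)!!=(3n+2)\,(3n)!$, formula \eqref{eq:sin} gives
\[
\frac{\HH_{n+2}}{\HH_n}
=\frac{16\cdot64^n\,n!^7\,(n+1)!^4\,(2n)!\,(2n+2)!}{(3n)!\,(3n+2)!\,(3n+4)!},
\]
which is \eqref{eq:sinrec}.
\end{proof}

\section{A Bessel analogue of the Euler number family}\label{sec:bessel}

Following \cite{Han}, write
\[
\cosb_\nu(x)=\Gamma(\nu+1)\Bigl(\frac2x\Bigr)^\nu J_\nu(x)
=\sum_{i\ge0}\frac{(-x^2/4)^i}{i!\,(\nu+1)_i}.
\]

\begin{Theorem}[{\cite[Theorem~23.1]{Han}}]\label{thm:bessel}
For $s,t\notin\{-1,-2,\dots\}$, the series
$f=\cosb_s(x)+\int_0^x\cosb_t(y)\,dy$ satisfies
\[
\HH_n(f)=\Omega_n(t-s)\prod_{k<n}\frac{(2k)!}{4^k}
\prod_{l<\bar n}\frac{(s+\frac12)_l}{(s+1)_{n-1+l}}
\prod_{m<\underline n}\frac{(t+\frac12)_m}{(t+1)_{n-1+m}}.
\]
\end{Theorem}

\begin{proof}
Read by columns. Put $c_{2l}=s+l$, $c_{2m+1}=t+m$, $g_j=\cosb_{c_j}$ and
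$e_i=(-x^2/4)^i/i!$. Then $F_0=g_0$, $F_1=g_1$, $\gamma_i=(-\frac14)^i(2i)!/i!$
and $m_{ij}=1/(c_j+1)_i$. From $e_{i+1}''=-(i+\frac12)e_i$ we get the ladder
\[
\cosb_\nu''=\frac{\nu+\frac12}{\nu+1}\cosb_{\nu+1}-\cosb_\nu .
\]
So $\lambda_{2l}=(s+\frac12)_l/(s+1)_l$ and
$\lambda_{2m+1}=(t+\frac12)_m/(t+1)_m$. Next,
$(c_j+1)_{n-1}\,m_{ij}=(c_j+1+i)_{n-1-i}$ is a monic polynomial of degree
$n-1-i$ in $c_j$. Reversing the rows and using \eqref{eq:vdm} and
\eqref{eq:Omega},
\[
\det(m_{ij})=(-1)^{\binom n2}\,\Omega_n(t-s)\prod_{k<n}\frac{k!}{(c_k+1)_{n-1}} .
\]
Apply Lemma~\ref{lem:basis}, noting that $(s+1)_l\,(s+l+1)_{n-1}=(s+1)_{n-1+l}$,
and likewise for $t$.
\end{proof}

\section{The Gaussian, Springer and elliptic families}\label{sec:springer}

\subsection{The Gaussian and Springer families}

\begin{Theorem}[{\cite[Theorems~5.1, 6.1, 16.1 and~17.1]{Han}}]
\label{thm:springer}
For all values of the parameters,
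\begin{align*}
\HH_n\bigl(e^{cx+bx^2}\bigr)&=(4bc)^{\binom n2}\prod_{k<n}k!,\\
\HH_n\bigl((c+2bx)\,e^{cx+bx^2}\bigr)&=c^n(4bc)^{\binom n2}\prod_{k<n}k!,\\
\HH_n\bigl((\cos x-t\sin x)^{-r}\bigr)
&=\bigl(2t(1+t^2)\bigr)^{\binom n2}\prod_{k<n}k!\,(r)_{2k}
=\bigl(t(1+t^2)\bigr)^{\binom n2}\,\HH_n\bigl((1-x)^{-r}\bigr),\\
\HH_n\Bigl(\frac{\cos x+\sin x}{(\cos x-\sin x)^s}\Bigr)
&=4^{\binom n2}\prod_{k<n}k!\,(s)_{2k}.
\end{align*}
\end{Theorem}

\begin{proof}
Suppose that $y'=p+qy^2$ and $h'=ryh$, with $y(0)=t$ and $h(0)=1$. Then
\[
(hy^k)'=(r+kq)\,hy^{k+1}+kp\,hy^{k-1}.
\]
So for $\eta\in\{0,1\}$ the series $f=hy^\eta$ satisfies the hypothesis of
Corollary~\ref{cor:rows} with $u=y^2$, and
\[
\HH_n(hy^\eta)=t^{\eta n}\bigl(2t(p+qt^2)\bigr)^{\binom n2}
\prod_{k<n}\Bigl(k!\prod_{l<2k}\bigl(r+(\eta+l)q\bigr)\Bigr).
\]
The first two formulas are the case $h=e^{cx+bx^2}$, $y=c+2bx$, where
$(p,q,r,t)=(2b,0,1,c)$. The third is the case $\eta=0$ of
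\[
h=(\cos x-t\sin x)^{-r},\qquad y=\frac{\sin x+t\cos x}{\cos x-t\sin x},
\qquad p=q=1,
\]
compared with $h=(1-x)^{-r}$, $y=1/(1-x)$, where $(p,q,t)=(0,1,1)$. The fourth
is the trigonometric case with $\eta=1$, $t=1$ and $r=s-1$.
\end{proof}

\subsection{An elliptic deformation of the Euler numbers}
The Jacobi elliptic functions of parameter $m$ satisfy $\sn(0)=0$,
$\cn(0)=\dn(0)=1$ and
\[
\sn'=\cn\dn,\qquad \cn'=-\sn\dn,\qquad \sn^2+\cn^2=1,\qquad
\dn^2=1-m+m\cn^2
\]
\cite[Ch.~22]{WW}.

\begin{Theorem}[{\cite[Theorem~19.1]{Han}}]\label{thm:ell}
For all $m$,
\[
\HH_n\Bigl(\frac{1+\sn(x,m)}{\cn(x,m)}\Bigr)
=\Bigl(\frac{1-m}2\Bigr)^{\binom n2}\prod_{k<n}k!\,(2k)! .
\]
\end{Theorem}

\begin{proof}
The series $f=(1+\sn)/\cn$ satisfies $f'=f\dn/\cn$ and $f+1/f=2/\cn$. With
$\theta=(1-m)/4$, this gives $f'^2=mf^2+\theta(1+f^2)^2$, hence
$f''=mf+2\theta f(1+f^2)$ and
\[
(f^k)''=\theta k(k+1)f^{k+2}+(m+2\theta)k^2f^k+\theta k(k-1)f^{k-2}.
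\]
So Corollary~\ref{cor:rows} applies with $u=f^2$, $u'(0)=2$ and
$\lambda_j=\theta^j(2j)!$.
\end{proof}

\section{A rank-one perturbation of the Euler number family}\label{sec:rank}

\begin{Theorem}[{\cite[Proposition~15.1]{Han}}]\label{thm:rank}
For all $s$,
\[
\HH_n\Bigl(\frac{1+\sin x}{\cos^2x}+s\sin x\Bigr)
=\Bigl(1-s\binom n2\Bigr)\prod_{k<n}k!^2\,(2k+1)!! .
\]
\end{Theorem}

\begin{proof}
Read by rows. Put $u=1/(1-\sin x)$, so that $f=u+s\sin x=u+s(1-u^{-1})$. From
$u'^2=2u^3-u^2$ we get $(u^k)''=k(2k+1)u^{k+1}-k^2u^k$, and therefore
$f''=3u^2-f$. Thus (a) holds with $g_0=f$, $g_j=u^{j+1}$ for $j\ge1$, and
$\lambda_j=j!\,(2j+1)!!$. Take $e_i=(u-1)^i$, so that $\gamma_i=i!$ and
$u^c=\sum_i\binom ci e_i$. By \eqref{eq:vdm},
\[
v(c):=V(c,2,3,\dots,n)=\prod_{k=2}^n\frac{k-c}{k-1}.
\]
By linearity in the first column,
\[
\det(m_{ij})=v(1)+s\,v(0)-s\,v(-1)=1+sn-s\binom{n+1}2=1-s\binom n2 .
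\qedhere
\]
\end{proof}

\section{The Beta, multiplicative Bessel and algebraic families}
\label{sec:hyper}

In these families $a_{2i+j}/a_{2i}$ is a rational function of $i$, and no
generating function is needed. As in \cite{Han}, we clear denominators and reach
a Vandermonde determinant. The next lemma supplies the constant for the first
two families at once. For $d=1$ it is a close relative of \cite[Lemma~3]{Kr}.

\begin{Lemma}\label{lem:rat}
Let $B_1,\dots,B_{N-1}$ be monic polynomials of degree $d\ge1$, and let $A_l$ be
polynomials with $A_0=1$ and $\deg A_l\le dl$. Index the columns by the pairs
$(l,e)$, $0\le l<N$, $0\le e<d$, in lexicographic order, and the rows by
$0\le i<dN$. Then
\[
\det\left(\frac{x_i^{\,e}A_l(x_i)}{(B_1\cdots B_l)(x_i)}\right)
=\frac{(-1)^{d\binom N2}\Delta(x_0,\dots,x_{dN-1})}
{\prod_i(B_1\cdots B_{N-1})(x_i)}\
\prod_{l=1}^{N-1}\ \prod_{B_l(\xi)=0}A_l(\xi),
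\]
where roots are counted with multiplicity.
\end{Lemma}

\begin{proof}
Put $U_l=B_{l+1}\cdots B_{N-1}$ and multiply row $i$ by $U_0(x_i)$. The columns
become the values of the polynomials $x^eA_lU_l$. For $l\ge1$, write
$x^eA_l=QB_l+R$ with $\deg R<d$ and $\deg Q<dl$. Then
$x^eA_lU_l=RU_l+QU_{l-1}$, and $QU_{l-1}$ lies in the span of the $x^{e'}U_k$
with $k<l$ and $e'<d$. So the passage from the $x^eU_l$ to the $x^eA_lU_l$ is
block triangular. Its $l$th diagonal block is multiplication by $A_l$ modulo
$B_l$, which has determinant $\prod_{B_l(\xi)=0}A_l(\xi)$. Finally, $x^eU_l$ is
monic of degree $d(N-1-l)+e$, so reversing the order of the blocks gives the
sign and $\Delta$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~4.1]{Han}}]\label{thm:beta}
Let $a_k=a_0\rho^k(\alpha)_k/(\beta)_k$ with $\beta\notin\{0,-1,-2,\dots\}$. For
all integers $x_0,\dots,x_{n-1}\ge0$,
\[
\det(a_{x_i+j})=\rho^{\binom n2}\,\Delta(x_0,\dots,x_{n-1})
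\prod_{k<n}\frac{(\beta-\alpha)_k\;a_{x_k}}{(x_k+\beta)_{n-1}} .
\]
\end{Theorem}

\begin{proof}
We have $a_{x+l}=a_x\,\rho^l(x+\alpha)_l/(x+\beta)_l$. Apply Lemma~\ref{lem:rat}
with $d=1$, $A_l=\rho^l(x+\alpha)_l$ and $B_l=x+\beta+l-1$, and note that
$A_l(1-\beta-l)=(-\rho)^l(\beta-\alpha)_l$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~25.4]{Han}}]\label{thm:mult}
For $f=(1+x)\cosb_\nu^2$ and $N\ge1$, we have in $\QQ(\nu)$
\[
\HH_{2N}(f)=(-1)^N2^{\binom{2N}2}
\prod_{l<N}(\tfrac12)_l\,(\nu+\tfrac12)_l^2\,(2\nu+\tfrac12)_l
\prod_{i<2N}\frac{(2i)!\,(\nu+\frac12)_i}{(\nu+1)_{N-1+i}\,(2\nu+1)_{N-1+i}} .
\]
\end{Theorem}

\begin{proof}
The classical series for $J_\nu^2$ \cite[\S5.4]{Watson} reads
\[
\cosb_\nu^2(x)=\sum_{i\ge0}\frac{(\nu+\frac12)_i}{(\nu+1)_i\,(2\nu+1)_i}\,
\frac{(-x^2)^i}{i!}.
\]
Hence $a_{2i+2l}=a_{2i}\,A_l(i)/(B_1\cdots B_l)(i)$, where
\[
A_l=(-4)^l(x+\tfrac12)_l\,(x+\nu+\tfrac12)_l,\qquad
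B_l=(x+\nu+l)(x+2\nu+l).
\]
Also $a_{2i+2l+1}=(2i+2l+1)a_{2i+2l}$, which a column operation replaces by
$2i\,a_{2i+2l}$. So $\HH_{2N}$ is $2^N\prod_ia_{2i}$ times the determinant of
Lemma~\ref{lem:rat} with $d=2$ and $x_i=i$. The formula follows from
$\Delta(0,\dots,2N-1)=\prod_{i<2N}i!$ and
\[
A_l(-\nu-l)\,A_l(-2\nu-l)
=16^l(\tfrac12)_l\,(\nu+\tfrac12)_l^2\,(2\nu+\tfrac12)_l .
\qedhere
\]
\end{proof}

\begin{Theorem}[{\cite[Theorem~20.1]{Han}}]\label{thm:alg}
For all $s$,
\[
\HH_n\Bigl(\frac{1+x}{(1-x^2)^{s/2}}\Bigr)
=2^{\binom n2}\prod_{k<n}(2k)!\,(s/2)_k .
\]
\end{Theorem}

\begin{proof}
This argument is Han's own \cite[Proposition~22.1]{Han}. We have
$a_{2k}=(2k)!\,(s/2)_k/k!$, $a_{2k+1}=(2k+1)a_{2k}$ and
$a_{2k+2}=(2k+s)a_{2k+1}$. So $a_{2i+j}=a_{2i}\,p_j(2i)$ with $p_j$ monic of
degree $j$, and $\HH_n=\Delta(0,2,\dots,2n-2)\prod_{k<n}a_{2k}$.
\end{proof}

\section{Connection with a determinant of Chapoton--Han}\label{sec:CH}

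\subsection{The evaluation $\rho$ and the conjecture}
Let $\mathsf V_d$ be the space of polynomials with $x^dP(1/x)=P(x)$. For
$d\ge2$, Chapoton and Han \cite{CH} define
$\mathscr N_0\colon\mathsf V_d\to\mathsf V_{d-2}$ by
\begin{equation}\label{eq:N0}
(x-1)^2\,\mathscr N_0P=(x^d+1)P(1)-2P .
\end{equation}
For $P\in\mathsf V_d$, let $\rho(P)$ be the constant term of
$\mathscr N_0^{\lfloor d/2\rfloor}P$. Since $x^i(1+x)^j\in\mathsf V_{2i+j}$, we
may form
\[
M_n=\Bigl(2^{-\lfloor j/2\rfloor}\rho\bigl(x^i(1+x)^j\bigr)\Bigr)_{0\le i,j\le n-1}.
\]

\begin{Theorem}[{\cite[Conjecture~5.4]{CH}, \cite[Theorem~26.1]{Han}}]
\label{thm:CH}
For $n\ge1$,
\[
\det M_n=2^{-\binom n2}\,\HH_n\Bigl(\frac{1+x}{\cos x}\Bigr)
=\prod_{k=1}^{n-1}\bigl((n-k)!\bigr)^{\epsilon(k)},
\]
where $\epsilon(k)=2$ for odd $k$ and $\epsilon(k)=4$ for even $k$.
\end{Theorem}

\subsection{The evaluation $\rho$ as a moment}
Let $f=(1+x)/\cos x$, and let $L$ be the linear form on polynomials in $z$ with
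$L[z^k]=a_k$. Equivalently, $L[e^{xz}]=f(x)$. With $\ii=\sqrt{-1}$, put
\[
\Phi_d(P)=\Bigl(\frac{z-\ii}2\Bigr)^dP\Bigl(\frac{z+\ii}{z-\ii}\Bigr)
\qquad(P\in\mathsf V_d).
\]
This is a polynomial in $z$. We have $\Phi_{d+d'}(PQ)=\Phi_d(P)\Phi_{d'}(Q)$ and
\begin{equation}\label{eq:Phi}
\Phi_1(1+x)=z,\qquad \Phi_2(x)=\frac{1+z^2}4,\qquad \Phi_2\bigl((x-1)^2\bigr)=-1 .
\end{equation}
The next lemma is a form of \cite[Lemma~26.5]{Han} and rests on the same
identity $\cos x\sec x=1$. The substitution $\Phi_d$ lets us treat both parities
of $d$ together.

\begin{Lemma}\label{lem:rho}
For $P\in\mathsf V_d$ we have $\rho(P)=2^{\lfloor d/2\rfloor}L[\Phi_d(P)]$.
\end{Lemma}

\begin{proof}
The spaces $\mathsf V_0$ and $\mathsf V_1$ are spanned by $1$ and $1+x$, and
$L[1]=L[z]=1$. This settles $d\le1$. For $d\ge2$,
\[
2^dL[\Phi_d(x^d+1)]=L\bigl[(z+\ii)^d+(z-\ii)^d\bigr]
=d!\,[x^d]\bigl(2\cos x\cdot f(x)\bigr)=0,
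\]
because $\cos x\cdot f(x)=1+x$. Applying $L\circ\Phi_d$ to \eqref{eq:N0}
therefore gives $L[\Phi_{d-2}(\mathscr N_0P)]=2L[\Phi_d(P)]$. Since
$\rho(P)=\rho(\mathscr N_0P)$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
By Lemma~\ref{lem:rho} and \eqref{eq:Phi}, the $(i,j)$ entry of $M_n$ is
\[
2^{-i}L\bigl[(1+z^2)^iz^j\bigr]=2^{-i}\sum_{k\le i}\binom ik a_{2k+j}.
\]
So $M_n$ is a triangular matrix with diagonal $(2^{-i})$ times $(a_{2i+j})$,
which proves the first equality. Theorem~\ref{thm:sec} at $s=0$ now gives
$\det M_n=\prod_{k<n}k!^2\,((k-1)!!)^2$. Pairing consecutive double factorials,
\[
\prod_{k<n}(k-1)!!=(n-2)!!\,(n-3)!!\cdots=(n-2)!\,(n-4)!\cdots,
\]
and the second equality follows.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proofs show where the factors come from. The ladder contributes the
Pochhammer symbols $\lambda_j$. The factor $\Omega_n$ appears in both the Euler
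and the Bessel family because both lead to a Vandermonde determinant on two
interlaced progressions. The arguments near $3k$ in Theorem~\ref{thm:sin} are
the denominators $2i+j+1$ of a Cauchy matrix.

The paper \cite{Han} contains supplementary results that we have not reproved.
They include most of the shifted determinants, the squared algebraic family, and
the auxiliary Catalan and connection determinants, which our proofs bypass. We
also have nothing to add on the odd orders of $(1+x)\cosb_\nu^2$.

\begin{Problem}
Describe all ladders \eqref{eq:ladder} whose coordinate matrix $(m_{ij})$, in a
suitable triangular basis $(e_i)$, is of Vandermonde or Cauchy type. By
Lemma~\ref{lem:basis}, each of them gives a product formula for a dilated Hankel
determinant.
\end{Problem}

\end{document}
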